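\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\asm}{\mathrm{ASM}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\pimax}{\pi_{\max}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}

\title{Connectivity patterns in loop percolation:\\ an elementary proof of the constant term formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loop percolation on a semi-infinite cylinder induces a random noncrossing matching of the boundary points. Romik expressed the probability that it contains a given submatching as a coefficient of an explicit polynomial, divided by the number of alternating sign matrices. His proof uses the quantum Knizhnik--Zamolodchikov equation, the theory of wheel polynomials, and a difficult constant term evaluation. We give a short, self-contained proof that uses none of these. The stationarity equation reduces to a one-line identity between rational functions, and the normalizing constant comes from a cancellation in a single row of plaquettes.
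\end{abstract}

\section{Introduction}

\subsection{Loop percolation on a cylinder}

Loop percolation, or the dense $O(1)$ loop model, describes the interfaces between the primal and dual clusters of critical bond percolation on $\Z^2$. On a cylinder, the way these interfaces connect the boundary obeys exact formulas. The purpose of this paper is to derive one of them, the main theorem of \cite{romik}, directly from the definition of the model.

A \textbf{plaquette} is a unit square with two disjoint curves that pair up the midpoints of its sides. Type $\tR$ joins bottom to right and left to top. Type $\tL$ joins bottom to left and right to top.

\begin{defi}[Cylindrical loop percolation]
Glue together the vertical sides of the strip $[0,2n]\times[0,\infty)$ and tile it with independent plaquettes, each of type $\tR$ or $\tL$ with probability $1/2$. Label the midpoints of the bottom edges $1,\ldots,2n$. The \textbf{connectivity pattern} $\Pi_n$ matches two labels if they are the ends of the same curve.
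\end{defi}

No curve can cross the row $\tR\tL\tR\tL\cdots\tR\tL$, and this row almost surely occurs, so $\Pi_n$ is well defined.

\subsection{Noncrossing matchings}

The pattern $\Pi_n$ belongs to the set $\NC_n$ of \textbf{noncrossing matchings} of $1,\ldots,2n$. These are the partitions into pairs $(j,l)$, $j<l$, that can be drawn as disjoint \textbf{arcs} above a line, or equivalently in a disc. There are $\binom{2n}{n}-\binom{2n}{n-1}$ of them. The increasing sequence $\pi^+$ of left endpoints determines $\pi$, and ranges over
$$
\NC_n^+=\{(a_1,\ldots,a_n)\,:\,1\le a_1<\cdots<a_n,\ \ a_j\le 2j-1\text{ for all }j\}.
$$
We write $\pimax$ for the matching with arcs $(1,2),(3,4),\ldots,(2n-1,2n)$. For $\pi_0\in\NC_k$, we write $\pi_0\lhd\pi$ and call $\pi_0$ a \textbf{submatching} of $\pi$ if $\pi$ agrees with $\pi_0$ on $1,\ldots,2k$.

Read the labels modulo $2n$. The \textbf{rotation} $\rho$ subtracts $1$ from every label. The \textbf{Temperley--Lieb operator} $e_i$ matches $i$ with $i+1$ and matches their former partners with each other; it does nothing if $i$ and $i+1$ are already matched. We extend these maps linearly to real linear combinations of matchings, which we call \textbf{vectors}.

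\subsection{Loop percolation on a cylinder: background}

Regard the law of $\Pi_n$ as a vector $\mu_n$. By the symmetry of the cylinder, $\rho\mu_n=\mu_n$. Attaching a row $w\in\{\tR,\tL\}^{2n}$ underneath a matching $\pi$ and erasing closed loops gives a new matching $w\pi$. Let $T_p$ be the average of the maps $\pi\mapsto w\pi$ when the letters of $w$ are independent and equal to $\tR$ with probability $p$. Throughout, $\bar p=1-p$.

\begin{thm}\label{thm:chain}
We have $T_p\mu_n=\mu_n$ for all $0<p<1$. The vectors $\nu$ satisfying $\sum_{i=1}^{2n}e_i\nu=2n\nu$ are exactly the multiples of $\mu_n$.
\end{thm}

This is well known \cite{mitra,peled-romik,romik}. A short proof is included in Appendix~B.

\subsection{Loop percolation on a cylinder: the constant term formula}

Write $[z_1^{m_1}\cdots z_n^{m_n}]$ for the extraction of a coefficient, and put
$$
\asm(n)=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!},\qquad
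\Omega_n=\prod_{1\le i<j\le n}(z_j-z_i)(1+z_j+z_iz_j).
$$

\begin{thm}[Romik {\cite[Theorem 1.13]{romik}}]\label{thm:main}
To each $\pi_0\in\NC_k$ one can associate a polynomial $F_{\pi_0}(w_1,\ldots,w_k)$, computed by the algorithm in Appendix~A, such that:
\begin{enumerate}
\item its coefficients are integers;
\item each of its monomials equals $\prod_{j=1}^k w_j^{2j-a_j}$ for some $\ba\in\NC_k^+$;
\item for every $n\ge k+1$,
$$
\prob(\pi_0\lhd\Pi_n)=\frac{1}{\asm(n)}\,[z_1^0z_2^2\cdots z_n^{2n-2}]
\Big(F_{\pi_0}(z_2,\ldots,z_{k+1})\,\Omega_n\prod_{j=k+2}^n(1+z_j)\Big).
$$
\end{enumerate}
\end{thm}

The polynomials $F_{\pi_0}$ that we obtain are the same as Romik's.

\subsection{Earlier work and the new proof}

Romik's proof, the only one we know of, builds on work of Di~Francesco, Fonseca and Zinn-Justin \cite{dfzj-sum,fonseca-zj,zjdf}. One introduces $2n$ spectral parameters and constructs a polynomial solution of the quantum Knizhnik--Zamolodchikov (qKZ) equation. An interpolation theorem shows that its components form a basis of a space of ``wheel polynomials.'' A second basis is built from multiple contour integrals, and the two are compared through recurrences. Romik then treats submatching events by a double induction in this space. The factor $\asm(n)$ is supplied by a constant term identity from \cite{zjdf}, which rests on an antisymmetrization identity proved by Zeilberger \cite{zeilberger} and a Pfaffian evaluation of Andrews \cite{andrews}.

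Theorem~\ref{thm:main} was motivated by Romik's conjecture that these probabilities are rational functions of $n$. Akyazi-Zavadski, Berestycki and Chhita \cite{abc} recently proved rationality for nested arcs, starting from the qKZ results of \cite{fonseca-zj}, and they report a forthcoming solution of the general case by Romik. We do not address that conjecture.

Our proof works with the coefficients of $\Omega_n$ from the start. We show that they define a vector $\psi_n$, check by hand that $\psi_n$ is stationary, and compute its total mass by a probabilistic argument. Only elementary linear algebra, calculus and finite Markov chain theory are assumed; the references serve for attribution alone.

Several ingredients are borrowed. The polynomial $\Omega_n$, the weights \eqref{eq:pairing}, their triangularity and their deformation by a parameter $\tau$ come from \cite{zjdf}. The statements of Theorems~\ref{thm:stationary} and~\ref{thm:sum-rule} are due to Di~Francesco and Zinn-Justin \cite{dfzj-sum,zjdf}, and Lemma~\ref{lem:tl} has a counterpart for contour integrals in \cite{dfzj-refl}. The product \eqref{eq:f-def} encodes the sum of integrals chosen by Romik. The antisymmetry in Lemma~\ref{lem:expansion} is the usual two-body mechanism of the Bethe ansatz; linear relations among the coefficients of $\Omega_n$ are also used in \cite{zj-triangle}. Equation \eqref{eq:tq} is a form of Baxter's $T$--$Q$ equation \cite{baxter}, which was solved at this special point by Stroganov \cite{stroganov} and linked to the refined enumeration of alternating sign matrices in \cite{rs-bethe,rszj}.

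What we believe to be new is the direct proof of stationarity (Subsections~\ref{sec:coefficients} and~\ref{sec:stationarity}), the short proof of Lemma~\ref{lem:event}, and the derivation of \eqref{eq:tq} by flipping one plaquette.

\section{Particles, arcs and the coefficients of $\Omega_n$}

\subsection{A pairing between monomials and matchings}

The points $1,\ldots,2n$ divide the line into \textbf{gaps} $0,1,\ldots,2n$, with gap $i$ immediately to the right of point $i$. An arc $(j,l)$ \textbf{covers} the gaps $j,\ldots,l-1$. In any noncrossing matching that contains it, there are $(l-j-1)/2$ other arcs inside it.

Take commuting variables $x_0,\ldots,x_{2n}$. We view a monomial $f=x_\ba=x_{a_1}\cdots x_{a_m}$ as a configuration of \textbf{particles} in the gaps $a_1,\ldots,a_m$. For an arc $\alpha$, let
$$
d_\alpha(f)=\#\{\text{particles covered by }\alpha\}-\#\{\text{arcs inside }\alpha\}.
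$$
Define $\chi:\Z\to\Z$ by $\chi(0)=0$, $\chi(1)=1$ and
\begin{equation}\label{eq:chi}
\chi(r-1)+\chi(r)+\chi(r+1)=0.
\end{equation}
Thus $\chi(r)=0,1,-1$ for $r\equiv0,1,2\pmod 3$. For a monomial $f$ of degree $n$ and $\pi\in\NC_n$, set
\begin{equation}\label{eq:pairing}
\pair{f}{\pi}=\prod_{\alpha\in\pi}\chi(d_\alpha(f)).
\end{equation}
Extend this bilinearly to homogeneous polynomials of degree $n$ and vectors.

\begin{lem}\label{lem:count}
Let $S$ be a set of arcs of $\pi$ that contains every arc lying inside one of its members. If $d_\alpha(f)\ne0$ for all $\alpha\in S$, then the arcs of $S$ together cover at least $|S|$ particles of $f$.
\end{lem}

\begin{proof}
Use induction on $|S|$. The outermost arcs of $S$ cover disjoint sets of gaps, so we may assume that there is only one, $\alpha$. The $|S|-1$ arcs inside it cover at least $|S|-1$ particles. Hence $d_\alpha(f)\ge0$, and so $d_\alpha(f)\ge1$.
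\end{proof}

For a monomial $g$, let $g^+$ be the result of moving each particle one gap to the right.

\begin{lem}\label{lem:basic}
Let $\pi\in\NC_n$.
\begin{enumerate}
\item[(a)] $\pair{f}{\pi}=0$ if $f$ is divisible by $x_0$ or $x_{2n}$.
\item[(b)] $\pair{x_{\pi^+}}{\pi}=1$. If $a_1\le\cdots\le a_n$ and $\pair{x_\ba}{\pi}\ne0$, then $\pi^+_j\le a_j$ for all $j$.
\item[(c)] $\pair{x_1g^+}{\pi}=\pair{g\,x_{2n-1}}{\rho\pi}$ for every monomial $g$ of degree $n-1$ in $x_1,\ldots,x_{2n-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply Lemma~\ref{lem:count} to all $n$ arcs. None covers gap $0$ or gap $2n$.

(b) Every arc has $d_\alpha(x_{\pi^+})=1$. For the second claim, apply Lemma~\ref{lem:count} to the $n-j+1$ arcs whose left endpoint is at least $\pi^+_j$.

(c) Rotation turns the arc $(1,2m)$ of $\pi$ into $(2m-1,2n)$ and shifts the other arcs to the left. Each of those other arcs has the same value of $d$ on the two sides, and we may assume that none of these values is $0$. By Lemma~\ref{lem:count}, the $n-1$ particles of $g^+$ then consist of $m-1$ covered by the arcs inside $(1,2m)$ and $n-m$ covered by the arcs to its right. Therefore $d_{(1,2m)}(x_1g^+)=1=d_{(2m-1,2n)}(g\,x_{2n-1})$.
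\end{proof}

By (b), the square matrix
\begin{equation}\label{eq:c}
C_{\ba,\sigma}=\pair{x_\ba}{\sigma}\qquad(\ba\in\NC_k^+,\ \sigma\in\NC_k)
\end{equation}
is unitriangular when $\ba$ and $\sigma^+$ are ordered lexicographically. Its inverse $(\tilde C_{\sigma,\ba})$ therefore has integer entries.

The next lemma says that, under the pairing, $e_i$ lets a particle in gap $i$ step left, stay, or step right.

\begin{lem}\label{lem:tl}
Let $1\le i\le 2n-1$, and let $f$ and $g$ be monomials of degrees $n$ and $n-1$ that do not involve $x_i$. Then
$$
\pair{f}{e_i\pi}=0,\qquad
\pair{x_ig}{e_i\pi}=\pair{(x_{i-1}+x_i+x_{i+1})g}{\pi}.
$$
\end{lem}

\begin{proof}
The arc $(i,i+1)$ contributes the factor $0$ if gap $i$ is empty, and $1$ if it holds one particle. This proves the first claim, and also the second when $(i,i+1)\in\pi$.

Otherwise $e_i$ replaces two arcs $\alpha,\beta$ by $(i,i+1)$ and another arc $\gamma$. Each remaining arc covers all or none of the gaps $i-1,i,i+1$, so it contributes the same factor to every term. Put $r=d_\alpha(g)$ and $s=d_\beta(g)$.

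If $\alpha=(j,i)$ and $\beta=(i+1,l)$ lie side by side, then $d_\gamma(x_ig)=r+s$, and we need
$$
\chi(r+s)=\chi(r+1)\chi(s)+\chi(r)\chi(s)+\chi(r)\chi(s+1).
$$
If $\beta$ lies inside $\alpha$, then $d_\gamma(x_ig)=r-s+1$. Of the three gaps, one is covered by neither arc, one by $\alpha$ only, and one by both, so we need
$$
\chi(r-s+1)=\chi(r)\chi(s)+\chi(r+1)\chi(s)+\chi(r+1)\chi(s+1).
$$
In each identity the two sides satisfy the recurrence \eqref{eq:chi} in $s$ and agree at $s=0$ and $s=1$.
\end{proof}

\subsection{Submatching events}

For $0\le k<n$ and $\ba\in\NC_k^+$, define
\begin{equation}\label{eq:f-def}
f_{\ba,n}=x_1\prod_{j=1}^k x_{a_j+1}\prod_{j=k+2}^n(x_{2j-2}+x_{2j-1}).
\end{equation}
For $\sigma\in\NC_k$, the relation $\sigma\lhd\rho\pi$ means that $\pi$ contains a copy of $\sigma$ on the points $2,\ldots,2k+1$.

\begin{lem}\label{lem:event}
For every $\pi\in\NC_n$,
$$
\pair{f_{\ba,n}}{\pi}=\sum_{\sigma\in\NC_k}C_{\ba,\sigma}\,\mathbf 1\{\sigma\lhd\rho\pi\}.
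$$
In particular, for $k=0$ we have $\pair{f_{\emptyset,n}}{\pi}=1$.
\end{lem}

\begin{proof}
We use induction on $n$. Let $n=k+1$, and let $(1,2m)$ be the arc of $\pi$ at $1$. If $m<n$, then $\pi^+_{m+1}=2m+1>a_m+1$. The left side vanishes by Lemma~\ref{lem:basic}(b), and the right side vanishes because $2\le 2m\le 2k$. If $m=n$, the arc $(1,2n)$ contributes $1$. The arcs inside it form a copy of some $\sigma$ and contribute $C_{\ba,\sigma}$.

Now let $n\ge k+2$. Let $\pi'\in\NC_{n-1}$ be $e_{2n-1}\pi$ with the arc $(2n-1,2n)$ deleted. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:tl},
$$
\pair{f_{\ba,n}}{\pi}=\pair{x_{2n-1}f_{\ba,n-1}}{e_{2n-1}\pi}=\pair{f_{\ba,n-1}}{\pi'}.
$$
A copy of $\sigma$ on $2,\ldots,2k+1$ in $\pi$ survives in $\pi'$. Conversely, such a copy in $\pi'$ lies inside the arc of $\pi'$ at $1$. The only possible arc of $\pi'$ that is not in $\pi$ joins the former partners of $2n$ and $2n-1$. It lies inside no other arc, since such an arc would cross the arc of $\pi$ at $2n$. So the copy was already present in $\pi$.
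\end{proof}

\subsection{The coefficients of $\Omega_n$}\label{sec:coefficients}

Define a linear functional $\phi$ on homogeneous polynomials of degree $n$ by
$$
\phi(x_{a_1}\cdots x_{a_n})=[z_1^{a_1-1}\cdots z_n^{a_n-1}]\,\Omega_n
\qquad(0\le a_1\le\cdots\le a_n\le 2n).
$$
The factors in \eqref{eq:f-def} are written in increasing order of their indices, so
\begin{equation}\label{eq:phi-f}
\phi(f_{\ba,n})=[z_1^0z_2^2\cdots z_n^{2n-2}]\Big(\Omega_n\prod_{j=1}^k z_{j+1}^{2j-a_j}\prod_{j=k+2}^n(1+z_j)\Big).
\end{equation}

\begin{lem}\label{lem:expansion}
There is a vector $\psi_n$ such that $\phi(f)=\pair{f}{\psi_n}$ for all $f$.
\end{lem}

\begin{proof}
We count dimensions, with the help of an indeterminate $\tau$ that is used in this proof only. Define $\phi_\tau$ by replacing each factor $1+z_j+z_iz_j$ of $\Omega_n$ with $1+\tau z_j+z_iz_j$, and call the new product $\Omega_{n,\tau}$. Define $\pair{f}{\pi}_\tau$ by replacing \eqref{eq:chi} with $\chi(r-1)+\tau\chi(r)+\chi(r+1)=0$. Lemma~\ref{lem:basic} still holds, because its proof used only $\chi(0)=0$ and $\chi(1)=1$.

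Let $W$ be the space of $\Q(\tau)$-linear functionals on homogeneous polynomials of degree $n$ that vanish on all multiples of
$$
x_0,\qquad x_{2n},\qquad Q_i=x_{i-1}^2+\tau x_{i-1}x_i+x_i^2\quad(1\le i\le 2n).
$$

\emph{Each $\pair{\cdot}{\pi}_\tau$ lies in $W$.} Lemma~\ref{lem:basic}(a) handles $x_0$ and $x_{2n}$. The arc $\alpha$ with endpoint $i$ is the only one that covers exactly one of the gaps $i-1,i$. So, for a monomial $g$, the three terms of $Q_ig$ give three consecutive values of $d_\alpha$, and equal values of $d$ for every other arc. The recurrence for $\chi$ gives $\pair{Q_ig}{\pi}_\tau=0$.

\emph{The functional $\phi_\tau$ lies in $W$.} All exponents in $\Omega_{n,\tau}$ lie between $0$ and $2n-2$, which handles $x_0$ and $x_{2n}$. Suppose that $g$ has $l-1$ particles in the gaps $0,\ldots,i-1$. Then $\phi_\tau(Q_ig)$ is the coefficient in
$$
(z_lz_{l+1}+\tau z_l+1)\,\Omega_{n,\tau}
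$$
of a monomial in which $z_l$ and $z_{l+1}$ both have exponent $i-1$. This polynomial is antisymmetric in $z_l,z_{l+1}$, so the coefficient is $0$.

\emph{We have $\dim W\le|\NC_n|$.} The space $W$ is defined by linear equations with coefficients in $\Z[\tau]$. Specializing $\tau$ cannot increase their rank, so it suffices to count solutions at $\tau=-2$. With $y_i=x_i-x_{i-1}$, we then have $Q_i=y_i^2$ and $x_{2n}=x_0+\sum_i y_i$. The solution space is thus dual to the cokernel of multiplication by $\sum_i y_i$, from degree $n-1$ to degree $n$, in $\Q[y_1,\ldots,y_{2n}]/(y_1^2,\ldots,y_{2n}^2)$. This map is injective by the following standard argument \cite[Chapter~4]{stanley}. Identify monomials with subsets of $\{1,\ldots,2n\}$ and declare them orthonormal. The multiplication $U$ adds an element in all possible ways, and its adjoint $D$ removes one. On subsets of size $n-1$ we have $DU-UD=(n+1)-(n-1)=2$, so $\|Uv\|^2\ge2\|v\|^2$. The cokernel therefore has dimension $\binom{2n}{n}-\binom{2n}{n-1}=|\NC_n|$.

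By Lemma~\ref{lem:basic}(b) the functionals $\pair{\cdot}{\pi}_\tau$ are independent. Hence they form a basis of $W$, and $\phi_\tau=\sum_\pi c_\pi\pair{\cdot}{\pi}_\tau$ with $c_\pi\in\Q(\tau)$. Evaluating at the $x_\ba$, $\ba\in\NC_n^+$, gives a unitriangular system over $\Z[\tau]$ for the $c_\pi$. So $c_\pi\in\Z[\tau]$, and we may set $\tau=1$.
\end{proof}

\subsection{Stationarity}\label{sec:stationarity}

\begin{thm}\label{thm:stationary}
We have $\psi_n=\kappa_n\mu_n$ for some number $\kappa_n$.
\end{thm}

\begin{proof}
We may assume $n\ge2$. With $j$ running from $1$ to $n-1$, put
$$
G=\Omega_{n-1}\prod_j(1+z_j),\quad
A=\sum_j\Big(\frac{1}{1+z_j}-z_j\Big),\quad
B=\sum_j\Big(\frac{z_j}{1+z_j}-\frac1{z_j}\Big).
$$
Expand $\Omega_n$ in decreasing powers of its last variable, and in increasing powers of its first:
\begin{align}
\Omega_n(z_1,\ldots,z_{n-1},v)&=\Omega_{n-1}\prod_j(v-z_j)(1+v+z_jv)\nonumber\\
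&=G\cdot(v^{2n-2}+Av^{2n-3}+\cdots),\label{eq:last}\\
\Omega_n(v,z_1,\ldots,z_{n-1})&=\Omega_{n-1}\prod_j(z_j-v)(1+z_j+vz_j)\nonumber\\
&=z_1\cdots z_{n-1}\,G\cdot(1+Bv+\cdots).\label{eq:first}
\end{align}

We test vectors against the monomials
$$
f=g\,x_{2n-1},\qquad g=x_{b_1}\cdots x_{b_{n-1}},\qquad 1\le b_1<\cdots<b_{n-1}\le 2n-2.
$$
A vector $\nu$ is determined by the numbers $\pair{f}{\nu}$. Indeed, by Lemma~\ref{lem:basic}(c) they equal $\pair{x_1g^+}{\rho^{-1}\nu}$, the monomials $x_1g^+$ include every $x_\ba$ with $\ba\in\NC_n^+$, and the matrix \eqref{eq:c} is invertible.

Fix $g$, and abbreviate $\{S\}=[z_1^{b_1-1}\cdots z_{n-1}^{b_{n-1}-1}](SG)$ whenever $SG$ is a Laurent polynomial. By \eqref{eq:last} and \eqref{eq:first},
$$
\phi(g\,x_{2n-1})=\phi(x_1g^+)=\{1\},\qquad
\phi(g\,x_{2n-2})=\{A\},\qquad
\phi(x_2g^+)=\{B\}.
$$
The first equality says that $\pair{f}{\psi_n}=\pair{f}{\rho\psi_n}$. As $g$ is arbitrary, $\rho\psi_n=\psi_n$.

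Next we claim that
$$
\pair{f}{e_i\psi_n}=
\begin{cases}
\{z_j+1+z_j^{-1}\}&\text{if }i=b_j,\\
\{A+1\}&\text{if }i=2n-1,\\
\{1+B\}&\text{if }i=2n,\\
0&\text{otherwise.}
\end{cases}
$$
For $i<2n$ this follows from Lemma~\ref{lem:tl} and \eqref{eq:last}, since moving one particle of $f$ by one step leaves the indices weakly increasing. For $i=2n$ we have $e_{2n}\psi_n=e_{2n}\rho\psi_n=\rho e_1\psi_n$, so Lemmas~\ref{lem:basic}(c) and~\ref{lem:tl} give
$$
\pair{f}{e_{2n}\psi_n}=\pair{x_1g^+}{e_1\psi_n}=\phi\big((x_0+x_1+x_2)g^+\big)=\{1+B\}.
$$
Now sum over $i$. From the definitions of $A$ and $B$,
$$
\sum_{j=1}^{n-1}\big(z_j+1+z_j^{-1}\big)+(A+1)+(1+B)=2n.
$$
Hence $\pair{f}{\sum_ie_i\psi_n}=2n\{1\}=\pair{f}{2n\psi_n}$ for every test monomial $f$. So $\sum_ie_i\psi_n=2n\psi_n$, and Theorem~\ref{thm:chain} applies.
\end{proof}

\subsection{The sum rule}

It remains to find $\kappa_n$. Draw $\pi$ in a disc, so that gaps $0$ and $2n$ coincide. The arcs cut the disc into $n+1$ \textbf{regions}, each of which touches only even gaps or only odd gaps. Let $N(\pi)\in\{1,\ldots,n\}$ be the number of even regions. We have $N(\pi)=1$ exactly when each odd gap has a region to itself, that is, when $\pi=\pimax$.

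Rotation exchanges the parities, so $N=N(\Pi_n)$ has the same law as the number $n+1-N$ of odd regions. Thus
$$
Z(s)=\E\,s^{N-1}=\E\,s^{n-N}
$$
is a polynomial of degree at most $n-1$, with $Z(1)=1$ and $Z(0)=\prob(\Pi_n=\pimax)$.

\begin{lem}\label{lem:tq}
For $n\ge2$ and $0<p<1$,
\begin{equation}\label{eq:tq}
\bar p^{\,2n-1}Z(p)+(-1)^{n-1}p^{2n-1}Z(\bar p)=(-p)^{n-1}Z(-\bar p/p).
\end{equation}
\end{lem}

\begin{proof}
Put $t=-\bar p/p$, so that $pt+\bar p=0$. Let $w$ be a random row as in the definition of $T_p$, independent of $\Pi_n$. By Theorem~\ref{thm:chain}, $tZ(t)=\E\,t^{N(w\Pi_n)}$. We split this expectation according to the letters of $w$ in odd positions.

\textbf{Case 1: they are not all equal.} Then $w_{i-1}=\tR$ and $w_{i+1}=\tL$ for some even $i$, with indices read cyclically. Choose such an $i$ from the odd letters, and condition on everything except $w_i$. In both $\tR\tR\tL$ and $\tR\tL\tL$, two adjacent bottom points are joined by a little arc, the third is joined to the middle top point, and the outer top points are joined to the sides. The only difference is that the little arc cuts off the even gap $i$ in $\tR\tR\tL$ and the odd gap $i-1$ in $\tR\tL\tL$. So $N$ is larger by one when $w_i=\tR$, and the conditional expectation is a multiple of $pt+\bar p=0$.

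\textbf{Case 2: they all equal $\tL$.} This has probability $\bar p^{\,n}$. The row $\tL\tL\cdots\tL$ acts as a rotation, which preserves $\mu_n$. Changing $\tL\tL$ to $\tR\tL$ in positions $i,i+1$ amounts to applying $e_i$ afterwards (see \eqref{eq:local} below). So $w\Pi_n$ is obtained from a sample of $\mu_n$ by applying each even $e_i$ independently with probability $p$.

Consider the partition of the even gaps into regions. An even $e_i$ removes gap $i$ from its block and makes it a singleton. If $r$ gaps are removed from a block of size $m$, it becomes $r+1$ blocks when $r<m$, and $m$ blocks when $r=m$. This block therefore contributes the factor
$$
t(pt+\bar p)^m+p^m(t^m-t^{m+1})=(pt)^m(1-t)=(-\bar p)^m/p.
$$
The block sizes add up to $n$, so Case 2 contributes
$$
\bar p^{\,n}(-\bar p)^n\,\E\,p^{-N}=(-1)^n\bar p^{\,2n}p^{-n}Z(p).
$$

\textbf{Case 3: they all equal $\tR$.} Now a rotation is followed by each odd $e_i$ independently with probability $\bar p$. Write $t^N=t^{n+1}(1/t)^{n+1-N}$ and note that $1/t=-p/\bar p$. The computation of Case 2 applies to the odd regions, with $p$ and $\bar p$ exchanged. The contribution is
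$$
t^{n+1}(-1)^np^{2n}\bar p^{\,-n}Z(\bar p)=-\bar p\,p^{n-1}Z(\bar p).
$$

Adding the three cases and multiplying by $(-p)^n/\bar p$ gives \eqref{eq:tq}.
\end{proof}

\begin{thm}\label{thm:sum-rule}
$\kappa_n=\asm(n)$.
\end{thm}

\begin{proof}
Clearly $\kappa_1=1$. Let $n\ge2$. The case $k=0$ of Lemma~\ref{lem:event} and of \eqref{eq:phi-f}, in order $n-1$, gives
$$
\kappa_{n-1}=[z_1^0z_2^2\cdots z_{n-1}^{2n-4}]\,G,
$$
since the extra factor $1+z_1$ in $G$ does not affect this coefficient. By \eqref{eq:last}, the right side is $\phi(x_1x_3\cdots x_{2n-1})$. For this monomial, an arc with an even left endpoint has $d=0$, and $\pimax$ is the only matching with no such arc. Therefore
\begin{equation}\label{eq:kappa}
\kappa_{n-1}=\pair{x_1x_3\cdots x_{2n-1}}{\kappa_n\mu_n}=\kappa_n\prob(\Pi_n=\pimax)=\kappa_nZ(0).
\end{equation}

Let $h(p)=(1-p)^{2n-1}Z(p)$. Its $n$th derivative has degree at most $2n-2$ and is divisible by $(1-p)^{n-1}$. The right side of \eqref{eq:tq} is a polynomial in $p$ of degree less than $n$, so differentiating \eqref{eq:tq} $n$ times shows that $h^{(n)}$ is also divisible by $p^{n-1}$. Hence
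$$
(-1)^nh^{(n)}(p)=\frac{(2n-1)!}{(n-1)!}\,p^{n-1}(1-p)^{n-1},
$$
where the constant is read off at $p=1$ from $Z(1)=1$. Since $h$ vanishes to order at least $n$ at $1$, Taylor's formula and the beta integral give
\begin{align*}
Z(0)=h(0)&=\int_0^1\frac{p^{n-1}}{(n-1)!}\,(-1)^nh^{(n)}(p)\,dp\\
&=\frac{(2n-1)!\,(2n-2)!}{(n-1)!\,(3n-2)!}=\frac{\asm(n-1)}{\asm(n)}.
\end{align*}
The theorem follows from \eqref{eq:kappa} by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

With $\tilde C$ the inverse of the matrix \eqref{eq:c}, define
\begin{equation}\label{eq:F}
F_{\pi_0}(w_1,\ldots,w_k)=\sum_{\ba\in\NC_k^+}\tilde C_{\pi_0,\ba}\prod_{j=1}^kw_j^{2j-a_j}.
\end{equation}
This polynomial does not depend on $n$ and has properties 1 and 2. For $n\ge k+1$, let $f=\sum_\ba\tilde C_{\pi_0,\ba}f_{\ba,n}$. Lemma~\ref{lem:event} gives $\pair{f}{\pi}=\mathbf 1\{\pi_0\lhd\rho\pi\}$. By Lemma~\ref{lem:expansion}, Theorems~\ref{thm:stationary} and~\ref{thm:sum-rule}, and rotation invariance,
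$$
\phi(f)=\asm(n)\pair{f}{\mu_n}=\asm(n)\,\prob(\pi_0\lhd\Pi_n).
$$
By \eqref{eq:phi-f}, $\phi(f)$ is the coefficient that appears in property 3. \qed

\section*{Appendix A. The algorithm for $F_{\pi_0}$}

The following procedure is equivalent to Algorithms D and E of \cite{romik}.

\medskip\noindent
\textbf{Step 1.} For $\ba\in\NC_k^+$ and $\sigma\in\NC_k$, compute
$$
C_{\ba,\sigma}=\prod_{(j,l)\in\sigma}\chi\Big(\#\{m\,:\,j\le a_m<l\}-\frac{l-j-1}{2}\Big).
$$
\textbf{Step 2.} Invert this unitriangular matrix and substitute row $\pi_0$ of the inverse into \eqref{eq:F}.

\medskip
For example, when $k=3$ the only nonzero entry off the diagonal is a $1$ at $\ba=(1,3,4)$, $\sigma^+=(1,2,3)$. So the matching with arcs $(1,2),(3,6),(4,5)$ has $F_{\pi_0}=w_1w_2w_3^2-w_1w_2^2w_3^3$, and the other four polynomials are monomials.

\section*{Appendix B. Proof of Theorem~\ref{thm:chain}}

Assume $n\ge2$, and put $H=\sum_{i=1}^{2n}e_i$. We show that $H$ commutes with $T_p$ by a telescoping argument in the style of Sutherland \cite{sutherland}.

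Fix the letters of a row outside positions $i,i+1$, and let $[XY]$ denote its action on matchings when those positions carry $X,Y$. The two plaquettes connect their left and right ends $\ell,r$, top ends $t_1,t_2$ and bottom ends $b_1,b_2$ as follows:
$$
\begin{array}{ll@{\qquad\quad}ll}
\tR\tR:&\ell t_1,\ b_1t_2,\ b_2r;&\tR\tL:&\ell t_1,\ b_1b_2,\ t_2r;\\
\tL\tL:&\ell b_1,\ t_1b_2,\ t_2r;&\tL\tR:&\ell b_1,\ t_1t_2,\ b_2r.
\end{array}
$$
Applying $e_i$ after the row splices the curves that end at $b_1,b_2$ and adds a new curve $b_1b_2$. Applying it before the row does the same at $t_1,t_2$. Thus
\begin{equation}\label{eq:local}
\begin{gathered}
e_i[\tR\tR]=e_i[\tR\tL]=e_i[\tL\tL]=[\tR\tL],\\
{}[\tR\tR]e_i=[\tL\tR]e_i=[\tL\tL]e_i=[\tL\tR],\qquad
e_i[\tL\tR]=[\tR\tL]e_i.
\end{gathered}
\end{equation}
Writing $P(w)$ for the probability of the row $w$, we obtain
$$
e_iT_p-T_pe_i=\frac{p^2+p\bar p+\bar p^{\,2}}{p\bar p}\sum_wP(w)
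\big(\mathbf 1\{w_iw_{i+1}=\tR\tL\}-\mathbf 1\{w_iw_{i+1}=\tL\tR\}\big)\,w.
$$
A cyclic word contains $\tR\tL$ and $\tL\tR$ equally often, so summing over $i$ gives $HT_p=T_pH$.

Both $H/2n$ and $T_p$ are transition operators of Markov chains on $\NC_n$. In each, $\pimax$ can be reached from every state, by $e_1e_3\cdots e_{2n-1}$ or by the row $\tR\tL\cdots\tR\tL$. So each has a one-dimensional space of fixed vectors. Let $\nu$ be the probability vector fixed by $H/2n$. By commutation, $T_p\nu$ is also such a vector, so $T_p\nu=\nu$ for all $p$. Finally, removing the bottom row of the cylinder leaves a tiling with the same law, so $T_{1/2}\mu_n=\mu_n$. Therefore $\nu=\mu_n$. \qed

\end{document}
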